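# A SHORT PROOF OF THE SMALL-EIGENVALUE ASYMPTOTICS FOR SINAI'S WALK

Claude

*Autonomous unpublished manuscript*

Bovier and Faggionato showed that the small eigenvalues of Sinai's walk killed at $\pm N$ correspond to the deep minima of its potential. Each eigenvalue is asymptotic to a capacity divided by a mass, and its eigenvector is close to an equilibrium potential. We prove this theorem using only the Cauchy–Schwarz inequality, Bessel's inequality and the min–max principle. The argument gives better error terms and needs no bound on the number of minima. We also show that one lower bound in the original statement is missing a constant factor, and we find the asymptotically best value of that factor.

**1. Introduction.** A nearest-neighbor random walk in a recurrent i.i.d. environment on $\mathbb Z$ spends most of its time in deep valleys of a random potential. Sinai [15] proved that it therefore travels a distance of order only $\ln^2 n$ in $n$ steps. The valleys also govern the bottom of the spectrum of the generator. This was derived by a nonrigorous renormalization procedure in [9, 14] and proved by Bovier and Faggionato ([2], Theorem 1). The purpose of this note is to give a short, self-contained proof of their theorem.

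The only earlier proof we know occupies Sections 3–6 and Appendix C of [2]. It follows the potential-theoretic approach to metastability of [1, 3]; see also [5]. Estimates on mean and conditional hitting times first control the principal eigenvalues and eigenvectors of a chain of Dirichlet operators. The small eigenvalues are then located, by complex analysis, as zeros of the determinant of a perturbed capacity matrix. Finally, Sturm oscillation theory excludes further eigenvalues.

For smooth potentials there is a second approach, based on approximate eigenvectors and the Witten complex [7]. Its linear algebra has been reduced to Gaussian elimination in [10] and to the study of graded matrices in [12]. For birth and death chains, Miclo [13] characterizes the eigenvalues by min–max problems over families of disjoint sets.

We keep the nested Dirichlet conditions and the equilibrium potentials of [1, 2]. Our two rough energy bounds are the path and indicator-function estimates familiar from Holley and Stroock [8]. Bounding a spectral projection by an energy, as in (4.3) below, is standard in the approach of [7]; see also [4]. Variational comparisons between a principal eigenvalue and a capacity, such as (4.2), are also well known; see [6] for a recent instance. What shortens the proof is the combination of two observations: the equilibrium potentials concentrate on explicit disjoint sets, and one double sum then identifies all the eigenvectors.

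1.1. *The walk and its potential.* Our results are deterministic. Fix $\kappa\in(0,1/2)$ and an environment $\omega\in[\kappa,1-\kappa]^{\mathbb Z}$. Under $P_x^\omega$, the walk $(X_n)$ starts at $x$ and moves from $y$ to $y+1$ with probability $\omega_y$, and to $y-1$ otherwise. We write $\tau_A\equiv\min\{n\ge1:X_n\in A\}$. The potential is determined by

$$V(0)=0,\qquad V(x)-V(x-1)=\ln\frac{1-\omega_x}{\omega_x}.$$

The walk is reversible with respect to $\mu(x)\equiv e^{-V(x)}/\omega_x$, and

$$\mu(x)=e^{-V(x)}+e^{-V(x-1)}\le\kappa^{-1}e^{-V(x)}.\tag{1.1}$$

1.2. *The Dirichlet generator.* Throughout, $[x,y]$ is the set of integers between $x$ and $y$, endpoints included, whichever of the two is larger. Fix $N\ge2$ and put $\Lambda\equiv[-N,N]$. We work with real functions on $\Lambda$ that vanish at $\pm N$, with the scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$ of $L^2(\mu)$. The generator is

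$$\mathbb Lf(x)\equiv f(x)-\omega_xf(x+1)-(1-\omega_x)f(x-1),\qquad |x|<N.$$

It is symmetric, with Dirichlet form

$$\mathcal E(f)\equiv(f,\mathbb Lf)=\sum_{z=-N}^{N-1}e^{-V(z)}\bigl(f(z+1)-f(z)\bigr)^2.\tag{1.2}$$

Let $0<\lambda_1\le\dots\le\lambda_{2N-1}$ be its eigenvalues and $\psi_1,\dots,\psi_{2N-1}$ a corresponding orthonormal basis of eigenvectors.

1.3. *$h$-minima and depths.* Put $U\equiv V/\sqrt N$ on $\Lambda$, and let $h,\delta>0$. A site $x$ is an *$h$-minimum* if there are $a<x<b$ in $\Lambda$ with

$$U(x)=\min_{[a,b]}U,\qquad U(a)\wedge U(b)\ge U(x)+h.$$

Two $h$-minima $x,x'$ are *equivalent* if $|U-U(x)|<h$ on $[x,x']$. Each then lies in the interval $[a,b]$ of the other, so $U(x)=U(x')$. Let $M$ consist of the leftmost points of the equivalence classes, and put $q\equiv|M|$. Adjacent $h$-minima are equivalent, so $q\le N$.

For nonempty $S\subset\Lambda$, define the *saddle height* and the *depth* of a site $x$ relative to $S$ by

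$$H_S(x)\equiv\min_{s\in S}\max_{[x,s]}U,\qquad D_S(x)\equiv H_S(x)-U(x).$$

Given a labeling $M=\{x_1,\dots,x_q\}$, we set

$$S_k\equiv\{-N,N,x_1,\dots,x_k\},\qquad H_k\equiv H_{S_k},\qquad D_k\equiv D_{S_k}\qquad(0\le k\le q),$$

and $d_k\equiv D_{k-1}(x_k)$ for $1\le k\le q$. The potential is *$(h,\delta)$-good* if $q\ge1$ and, for some labeling,

$$D_{S_q\setminus\{x_k\}}(x_k)\ge h+\delta\qquad\forall\,1\le k\le q,\tag{1.3}$$

$$D_{j-1}(x_k)\le d_j-\delta\qquad\forall\,1\le j<k\le q.\tag{1.4}$$

We always use such a labeling. From (1.3) we need only the case $k=q$, namely $d_q\ge h+\delta$.

This is the hypothesis $V_N\in\mathcal A_{h,\delta}$ of [2], written without rescaling space. There $V_N$ is the linear interpolation of $x/N\mapsto U(x)$, and interpolation changes neither the leftmost $h$-minima nor their saddle heights.

1.4. *Main results.* The principal eigenvalue with Dirichlet conditions on $S_k$ is

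$$\bar\lambda_k\equiv\min\{\mathcal E(f):\|f\|=1,\ f=0\text{ on }S_k\},\qquad 0\le k\le q,$$

and we put $\lambda_N^*\equiv\bar\lambda_q$. For $1\le k\le q$, the *equilibrium potential* $h_k$ equals $1$ at $x_k$, vanishes on $S_{k-1}$, and equals $P_x^\omega(\tau_{x_k}<\tau_{S_{k-1}})$ at every other site $x$. Set

$$u_k\equiv\frac{h_k}{\|h_k\|},\qquad \rho_k\equiv\frac{\mu(x_k)P^\omega_{x_k}(\tau_{S_{k-1}}<\tau_{x_k})}{\|h_k\|^2},\qquad \varepsilon\equiv8\kappa^{-2}N^2e^{-\delta\sqrt N}.$$

THEOREM 1. *Suppose that the potential is $(h,\delta)$-good and that $36q\varepsilon\le1$. The second condition is automatic for $N\ge N(\delta,\kappa)$. Then $\mathbb L$ has exactly $q$ eigenvalues below $\lambda_N^*$, and they are simple:*

$$\lambda_1<\dots<\lambda_q<\lambda_N^*\le\lambda_{q+1}.\tag{1.5}$$

*The threshold satisfies*

$$\lambda_N^*\ge\frac\kappa4N^{-2}e^{-h\sqrt N}.\tag{1.6}$$

*For $1\le k\le q$, with a suitable choice of the sign of $\psi_k$,*

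$$1-18k\varepsilon\le\rho_k/\lambda_k\le1+\varepsilon,\tag{1.7}$$

$$\frac\kappa4N^{-2}e^{-d_k\sqrt N}\le\lambda_k\le\frac4\kappa e^{-d_k\sqrt N},\tag{1.8}$$

$$\|\psi_k-u_k\|^2\le18k\varepsilon.\tag{1.9}$$

REMARK 1. Assertions (1.5)–(1.9) correspond, in order, to (1.24)–(1.29) of [2]. There $q$ is bounded by a fixed $Q$, and both the relative eigenvalue error and the eigenvector error are $O(e^{-\delta\sqrt N/10})$. Since $q\le N$, our errors are $O(N^3e^{-\delta\sqrt N})$ and $O(N^{3/2}e^{-\delta\sqrt N/2})$, respectively, with no restriction on $q$.

REMARK 2. In [2], (1.25), the bound (1.6) is printed with constant $1$. What is proved there, in Lemma 7, is the bound with a constant $c(\kappa)$, as in (1.6). The version with constant $1$ is false: by the next proposition, the asymptotically best constant is $1/2$. The proof of Theorem 1 does not use this proposition.

PROPOSITION 1. (i) *Every $(h,\delta)$-good potential satisfies*

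$$\lambda_N^*\ge\bigl(2+8e^{-h\sqrt N/2}\bigr)^{-1}N^{-2}e^{-h\sqrt N}.$$

(ii) *For fixed $h,\delta,\kappa$ and $N\to\infty$, there are $(h,\delta)$-good potentials with $q=1$ and*

$$\lambda_N^*\le\bigl(\tfrac12+o(1)\bigr)N^{-2}e^{-h\sqrt N}.$$

The idea of the proof of Theorem 1 is as follows. The energy of $u_k$ is much smaller than $\lambda_{k+1}$, so $u_k$ almost lies in the span of $\psi_1,\dots,\psi_k$. The $u_k$ also have almost disjoint supports. The array $(\psi_i,u_j)$ is thus nearly triangular with nearly orthonormal columns, and so it is nearly diagonal.

Section 2 constructs the disjoint sets, Section 3 contains the energy estimates, and Section 4 completes the proof. Proposition 1 is proved in the Appendix. In Sections 2–4 the potential is assumed to be $(h,\delta)$-good.

**2. Depths and wells.** Both $H_k$ and $D_k$ are nonincreasing in $k$. We will use the implication

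$$\max_{[x,y]}U<H_k(x)\quad\Longrightarrow\quad H_i(y)=H_i(x)\quad\forall\,i\le k.\tag{2.1}$$

To verify it, let $m\equiv\max_{[x,y]}U$. Concatenating paths gives $H_i(x)\le m\vee H_i(y)$ and $H_i(y)\le m\vee H_i(x)$. Since $m<H_k(x)\le H_i(x)$, the two heights agree.

If $D_k(x)>0$, let $J_k(x)$ be the largest interval containing $x$ on which $U<H_k(x)$. By the definition of $H_k(x)$, it does not meet $S_k$. In particular it avoids $\pm N$, so

$$J_k(x)=[a+1,b-1]\quad\text{with } a<x<b \text{ in }\Lambda,\quad U(a)\wedge U(b)\ge H_k(x).\tag{2.2}$$

LEMMA 1. (i) *On all of $\Lambda$ we have $D_q<h$ and, for $1\le k\le q$,*

$$D_{k-1}\le d_k,\qquad D_k\le d_k-\delta.$$

(ii) *The wells*

$$W_k\equiv\{x\in\Lambda:D_{k-1}(x)>d_k-\delta\},\qquad1\le k\le q,$$

*are pairwise disjoint.*

PROOF. (i) By (1.4), $d_{k+1}\le D_{k-1}(x_{k+1})\le d_k-\delta$ for $1\le k<q$. Also $h\le d_q-\delta$. So all $d_k$ exceed $h$, and the bound $D_k\le d_k-\delta$ follows from the other two.

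Suppose that $0\le k\le q$ and $\max D_k\ge h$, and let $x$ be the leftmost maximizer of $D_k$. By (2.1), $H_k$ is constant on $J_k(x)$, so $x$ is the leftmost minimizer of $U$ on $J_k(x)$. By (2.2), $x$ is an $h$-minimum. Any equivalent $h$-minimum lies in $J_k(x)$ and has the same height, so it is not to the left of $x$. Hence $x\in M\setminus S_k$.

For $k=q$ this set is empty, which proves $D_q<h$. For $k<q$ we do have $\max D_k\ge d_{k+1}>h$. Thus $\max D_k=\max_{j>k}D_k(x_j)$, which equals $d_{k+1}$ by (1.4).

(ii) Let $x\in W_k$ and $j<k$. By (i), $D_k(x)<D_{k-1}(x)$. Adding $x_k$ to $S_{k-1}$ therefore lowers the saddle height of $x$, which means that $\max_{[x,x_k]}U<H_{k-1}(x)$. By (2.1) and (i),

$$D_{j-1}(x)-D_{j-1}(x_k)=U(x_k)-U(x)=D_{k-1}(x)-d_k\le0.$$

Now (1.4) gives $D_{j-1}(x)\le d_j-\delta$, that is, $x\notin W_j$. □

**3. Energy estimates.** By the Markov property, $\mathbb Lh_k=0$ off $S_k$ and $\mathbb Lh_k(x_k)=P^\omega_{x_k}(\tau_{S_{k-1}}<\tau_{x_k})$. Consequently $\mathcal E(u_k)=\rho_k$, and $(g,\mathbb Lh_k)=0$ whenever $g$ vanishes on $S_k$. Every $f$ vanishing on $S_{k-1}$ therefore decomposes as

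$$f=\alpha u_k+g,\qquad g=0\text{ on }S_k,\qquad\mathcal E(f)=\alpha^2\rho_k+\mathcal E(g),\tag{3.1}$$

where $\alpha=f(x_k)\|h_k\|$.

LEMMA 2. (i) *Let $0\le k\le q$. If $f$ vanishes on $S_k$ and $D_k\le t$ on a set $A\subset\Lambda$, then*

$$\|f1_A\|^2\le4\kappa^{-1}N^2e^{t\sqrt N}\mathcal E(f).\tag{3.2}$$

(ii) *For $1\le k\le q$,*

$$\rho_k\le2\kappa^{-1}e^{-d_k\sqrt N}.\tag{3.3}$$

PROOF. (i) For $s\in S_k$, write $f(x)$ as the sum of its increments from $s$ to $x$. The Cauchy–Schwarz inequality gives

$$f(x)^2\le\mathcal E(f)\sum_{x\wedge s\le z<x\vee s}e^{V(z)}.\tag{3.4}$$

If $s$ attains the minimum defining $H_k(x)$, the sum is at most $2Ne^{\sqrt NH_k(x)}$. By (1.1),

$$\mu(x)f(x)^2\le2\kappa^{-1}Ne^{\sqrt ND_k(x)}\mathcal E(f).$$

Sum over the fewer than $2N$ sites of $A$ where $f\ne0$.

(ii) Let $f$ be the indicator of $J_{k-1}(x_k)=[a+1,b-1]$. It vanishes on $S_{k-1}$ and equals $1$ at $x_k$. By (3.1), (1.1) and (2.2),

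$$\|h_k\|^2\rho_k\le\mathcal E(f)=e^{-V(a)}+e^{-V(b-1)}\le\mu(a)+\mu(b)\le2\kappa^{-1}e^{-\sqrt NH_{k-1}(x_k)}.$$

Since $\|h_k\|^2\ge\mu(x_k)\ge e^{-\sqrt NU(x_k)}$, this proves (3.3). □

COROLLARY 1. *For $1\le k\le q$,*

$$\rho_k\le\varepsilon\bar\lambda_k,\qquad\|u_k1_{\Lambda\setminus W_k}\|^2\le\varepsilon.\tag{3.5}$$

PROOF. Put $t\equiv d_k-\delta$. By (3.3), the constant in (3.2) is then at most $\varepsilon/\rho_k$. Since $D_k\le t$ on $\Lambda$ by Lemma 1(i), the first bound follows from (3.2) with $A=\Lambda$. For the second, apply (3.2) with index $k-1$ to $f=u_k$ and $A=\Lambda\setminus W_k$, where $D_{k-1}\le t$ by definition. □

**4. Eigenvalues and eigenvectors (proof of Theorem 1).** The functions vanishing on $S_k$ form a subspace of codimension $k$. The min–max principle therefore gives

$$\lambda_{k+1}\ge\bar\lambda_k,\qquad0\le k\le q.\tag{4.1}$$

*Lower bounds.* Lemma 1(i) and (3.2) with $A=\Lambda$ give (1.6). They also give $\bar\lambda_{k-1}\ge\frac\kappa4N^{-2}e^{-d_k\sqrt N}$, and hence the lower bound in (1.8).

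Next let $f$ vanish on $S_{k-1}$, and decompose it as in (3.1). By the Cauchy–Schwarz inequality and (3.5),

$$\|f\|^2\le(|\alpha|+\|g\|)^2\le(1+\varepsilon)\Bigl(\alpha^2+\frac{\|g\|^2}{\varepsilon}\Bigr)\le(1+\varepsilon)\Bigl(\alpha^2+\frac{\mathcal E(g)}{\rho_k}\Bigr)=\frac{1+\varepsilon}{\rho_k}\,\mathcal E(f).$$

Thus

$$\lambda_k\ge\bar\lambda_{k-1}\ge\frac{\rho_k}{1+\varepsilon},\tag{4.2}$$

which is the right-hand inequality in (1.7).

*Eigenvectors.* For $1\le j\le q$, put $w_j\equiv u_j1_{W_j}$. These functions are orthogonal by Lemma 1(ii). By (3.5),

$$\|u_j-w_j\|^2\le\varepsilon,\qquad1-\varepsilon\le\|w_j\|^2\le1.$$

Let $\Pi_j$ be the orthogonal projection onto the span of $\{\psi_i:i>j\}$. By (4.1) and (3.5),

$$\|\Pi_ju_j\|^2\le\frac{\mathcal E(u_j)}{\lambda_{j+1}}\le\frac{\rho_j}{\bar\lambda_j}\le\varepsilon.\tag{4.3}$$

Hence $\|\Pi_jw_j\|\le2\sqrt\varepsilon$, and

$$\sum_{i=1}^j(\psi_i,w_j)^2=\|w_j\|^2-\|\Pi_jw_j\|^2\ge1-5\varepsilon.$$

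Sum this over $j\le k$ and exchange the sums. Bessel's inequality gives $\sum_j(\psi_i,w_j)^2\le1$ for each $i<k$, so

$$k(1-5\varepsilon)\le\sum_{i=1}^k\sum_{j=i}^k(\psi_i,w_j)^2\le k-1+(\psi_k,w_k)^2.\tag{4.4}$$

Choose the sign of $\psi_k$ so that $(\psi_k,w_k)\in[0,1]$. Then (4.4) gives

$$(\psi_k,w_k)\ge(\psi_k,w_k)^2\ge1-5k\varepsilon,$$

so $\|\psi_k-w_k\|^2\le10k\varepsilon$. The triangle inequality yields

$$\|\psi_k-u_k\|^2\le(\sqrt{10k}+1)^2\varepsilon\le18k\varepsilon,$$

which is (1.9).

*Upper bounds.* Keep only the $k$th term in the spectral expansion of $\mathcal E(u_k)$, and use $r^2\ge2r-1$:

$$\frac{\rho_k}{\lambda_k}\ge(\psi_k,u_k)^2\ge2(\psi_k,u_k)-1=1-\|\psi_k-u_k\|^2\ge1-18k\varepsilon.$$

This completes (1.7). Since $36q\varepsilon\le1$, we obtain $\lambda_k\le2\rho_k$, and (3.3) completes (1.8). Finally, by (3.5) and (4.1),

$$\lambda_k\le2\varepsilon\bar\lambda_k<\bar\lambda_k\le\lambda_{k+1},\qquad1\le k\le q.$$

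This proves (1.5), and with it the theorem. □

## APPENDIX: PROOF OF PROPOSITION 1

(i) Let $f$ vanish on $S_q$, and put $E\equiv[-N,N-1]$. For each $y\in E$, Lemma 1(i) provides $s\in S_q$ such that $U<U(y)+h$ on $[y,s]$. Apply (3.4) with this $s$ at both $x=y$ and $x=y+1$. In either case the summation index stays in $[y,s]\cap E$. By the identity in (1.1),

$$\|f\|^2=\sum_{y\in E}e^{-V(y)}\bigl(f(y)^2+f(y+1)^2\bigr)\le2\,\mathcal E(f)\sum_{\substack{y,z\in E\\U(z)-U(y)<h}}e^{\sqrt N(U(z)-U(y))}.$$

The pairs with $U(z)-U(y)<h/2$ contribute at most $4N^2e^{h\sqrt N/2}$ to the last sum.

The remaining pairs correspond one-to-one to the edges of the graph on $E$ that joins $y$ and $z$ when $h/2\le|U(z)-U(y)|<h$. This graph has no triangle, since the extreme values of $U$ on a triangle would differ by at least $h$. Mantel's theorem [11] states that a triangle-free graph on $n$ vertices has at most $n^2/4$ edges. Here $n=2N$, so these pairs contribute at most $N^2e^{h\sqrt N}$. Adding the two contributions proves (i).

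(ii) Let $N$ be large and $m\equiv\lfloor N^{3/4}\rfloor$. Define $U$ by linear interpolation of the following values:

| $x$ | $-N$ | $-m$ | $0$ | $N-3m$ | $N-2m$ | $N-m$ | $N$ |
|---|---|---|---|---|---|---|---|
| $U(x)$ | $h-1/N$ | $h-1/N$ | $0$ | $0$ | $h+2\delta$ | $0$ | $h+2\delta$ |

The increments of $V=\sqrt N\,U$ tend uniformly to zero, so $V$ comes from an environment with values in $[\kappa,1-\kappa]$.

No site $x\le N-2m$ is an $h$-minimum, because $U(a)-U(x)\le h-1/N$ for every $a<x$. To the right of $N-2m$, the only $h$-minimum is $N-m$. Thus $M=\{N-m\}$ and $d_1=h+2\delta$, and the potential is $(h,\delta)$-good.

Let $f$ increase linearly from $0$ to $1$ on $[-N,-m]$, equal $1$ on $[-m,N-2m]$, and vanish elsewhere. Then $f=0$ on $S_1$. Since $\mu=2$ on $[1,N-3m]$,

$$\|f\|^2\ge2(N-3m),\qquad\mathcal E(f)=\frac{e^{-h\sqrt N+1/\sqrt N}}{N-m}+e^{-(h+2\delta)\sqrt N}.$$

Therefore $\lambda_N^*\le\mathcal E(f)/\|f\|^2\le(\frac12+o(1))N^{-2}e^{-h\sqrt N}$. □
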